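# The unmodified stochastic Verlet method with Lennard-Jones or Coulomb forces is ergodic and second-order accurate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard OBABO discretization of Langevin dynamics for particles with singular repulsive interactions, with no taming, truncation or rejection. In a periodic box or a harmonic trap, we prove that it has a unique invariant law and is geometrically ergodic. This law has heavy tails, whose exact moment threshold we find. For Lennard-Jones particles, its mean energy is infinite at every step size. Nevertheless, in the trap it is within $O(h^2)$ of the Gibbs measure in total variation, with an expansion to all orders in the step size $h$. In the periodic box, the same expansion describes the chain up to stretched-exponentially long times.

## 1. The problem and the results

### Setting

Consider $N\ge2$ particles in dimension $d\ge2$, and put $D=Nd$. We treat two geometries:

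* **periodic:** $q\in(\mathbb R^d/\mathbb Z^d)^N$ and $\omega=0$;
* **confined:** $q\in(\mathbb R^d)^N$ and $\omega>0$.

The potential is
$$U(q)=\tfrac12\omega^2|q|^2+G(q)+\sum_{i<j}\phi(|q_i-q_j|).$$
The function $G\ge1$ is smooth and bounded, with all derivatives bounded. The function $\phi\in C^\infty(0,\infty)$ is nonincreasing and vanishes on $[1/(4N),\infty)$. For some $a>0$ it satisfies
$$|\phi^{(k)}(r)|\le C_kr^{-a-k}\quad(k\ge0),\qquad -\phi'(r)\ge cr^{-a-1}\quad\text{for small }r.$$
This covers Lennard-Jones interactions ($a=12$), repulsive Coulomb interactions ($a=1$), and all repulsive inverse powers. One cuts off the singular part and absorbs the rest, plus a constant, into $G$.

Write $F=-\nabla U$, $H=U+|p|^2/2$ and $r(q)=\min(1,\min_{i<j}|q_i-q_j|)$. The state space is $\mathsf X=\{(q,p):r(q)>0\}$. For $\gamma,\beta>0$, the Langevin equation
$$dq=p\,dt,\qquad dp=(F(q)-\gamma p)\,dt+\sqrt{2\gamma/\beta}\,dB_t$$
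has generator $L$, semigroup $\mathsf T_t$, and invariant law $\mu\propto e^{-\beta H}dq\,dp$.

With $\xi$ a standard Gaussian vector, define the Markov kernels
$$\mathsf A_t:q\mapsto q+tp,\qquad \mathsf B_t:p\mapsto p+tF(q),\qquad \mathsf O_t:p\mapsto e^{-\gamma t}p+\sqrt{(1-e^{-2\gamma t})/\beta}\;\xi .$$
Kernels are composed from left to right. The stochastic Verlet, or OBABO, scheme [4] is
$$Q=Q_h=\mathsf O_{h/2}\mathsf B_{h/2}\mathsf A_h\mathsf B_{h/2}\mathsf O_{h/2}.$$
The new position has a density, so the chain stays in $\mathsf X$ almost surely. However, any step can land arbitrarily close to a collision and create an arbitrarily large energy. The problem is whether this chain has an invariant law, and whether that law approximates $\mu$.

### Previous results

For smooth periodic potentials, Leimkuhler, Matthews and Stoltz [11] proved ergodicity of splitting schemes and Talay–Tubaro expansions [13] of their invariant laws. For singular potentials, they list "the existence and uniqueness of an invariant measure for numerical schemes" as unresolved. Durmus, Enfroy, Moulines and Stoltz [6] proved mixing uniformly in $h$ for Lipschitz forces. Chen, Chen, Hong and Tretyakov [5] recently obtained uniform-in-time second-order weak convergence for smooth superquadratic potentials, by modifying the potential.

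For singular potentials, Herzog and Mattingly [8] proved geometric ergodicity of the continuous dynamics. The strongest numerical result I know is Journel's [10]. He proves ergodicity and weak expansions, for smooth observables, of a first-order scheme that *rejects* moves to high energy. For the scheme without rejection, he observes that observables which are not locally integrable have infinite mean, and that "an invariant probability measure may not exist". He mentions ergodicity under a one-sided Lipschitz condition. That condition fails here, since $\phi'(r)/r\to-\infty$.

### New results

Let $\|\cdot\|$ be the total variation norm, so that probability measures have norm $1$.

**Theorem 1.** *In either geometry, let $h>0$ satisfy $h\omega<2$. Then $Q_h$ has a unique invariant probability $\pi_h$. There is $\rho_h<1$ such that $\|\delta_xQ_h^n-\pi_h\|\le C_{h,x}\rho_h^n$ for every $x\in\mathsf X$. For $s>0$,*
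$$\pi_h(|p|^s)<\infty\iff s<\frac d{a+1},\qquad\quad \pi_h(r^{-s})<\infty\iff s<d.$$

In the periodic case there is no restriction on $h$. For Lennard-Jones particles in three dimensions, the momentum has moments only of order less than $3/13$.

Let $\mathscr S$ be the set of smooth $f:\mathsf X\to\mathbb R$ such that $|\partial^\alpha f|\le C_{\alpha,b}e^{bH}$ for every $\alpha$ and every $b>0$. Let $\mathscr S_0=\{f\in\mathscr S:\mu(f)=0\}$.

**Theorem 2.** *There are $h_0,c,\kappa>0$ and $f_2,f_4,\ldots\in\mathscr S_0$, with $f_2\ne0$, such that the following holds for $h\le h_0$. Put*
$$\mu_h^{(k)}=(1+h^2f_2+\dots+h^{2k}f_{2k})\mu,\qquad n_h=\begin{cases}\infty&\text{(confined)},\\ \exp(h^{-\kappa})&\text{(periodic)}.\end{cases}$$

*(a) In the confined case, for every $k\ge0$,*
$$\|\pi_h-\mu_h^{(k)}\|\le C_kh^{2k+2}.$$
*In particular, $\|\pi_h-\mu\|=\mu(|f_2|)\,h^2+O(h^4)$.*

*(b) In both cases, for all $k\ge0$, $x\in\mathsf X$ and $n<n_h$,*
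$$\|\delta_xQ_h^n-\mu_h^{(k)}\|\le C_ke^{\beta H(x)/2}\big(e^{-cnh}+h^{2k+2}\big).$$

*(c) In both cases, for every probability $\nu=f\mu$ with $f\in\mathscr S$,*
$$\sup_{n<n_h}\|\nu Q_h^n-\nu\mathsf T_{nh}\|\le C_fh^2 .$$

Unbounded observables such as the energy can therefore be computed without changing the dynamics. Suppose $|\psi|$ is bounded by a polynomial in $H$, and let $\psi_h$ be $\psi$ clipped to $[-1/h,1/h]$. In the confined case, part (a) with $k=2$ gives
$$\pi_h(\psi_h)=\mu(\psi)+h^2\mu(\psi f_2)+O(h^4).$$

I do not prove that $\pi_h\to\mu$ in the periodic case, where accuracy is established only for $n<n_h$. Constants depend on $N$.

### Method

We adapt two ideas from Bréhier's analysis of the tamed Euler scheme [2].

1. Make precise estimates only below a threshold that is a small negative power of $h$. Crossing it is so unlikely that crude bounds suffice above it.
2. Errors that grow polynomially in time are harmless in the presence of exponential mixing.

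In [2], the crude bound comes from taming. Here it comes from fractional moments of the force (Section 3). The main new ingredient is Section 7, which shows that a numerically exploded system returns to low energy much sooner than a low-energy system explodes.

## 2. Preliminaries

Unless stated otherwise, $h$ is small, and $C,c>0$ do not depend on $h$, on time, or on the initial state. We write $O(h^\infty)$ for a quantity that is $O(h^k)$ for all $k$. Put $m=\lceil1/h\rceil$.

**Leapfrog form.** Let $\mathsf I=\mathsf O_{h/2}\mathsf B_{h/2}\mathsf A_h$, $\mathsf J=\mathsf B_{h/2}\mathsf O_{h/2}$ and $P=\mathsf J\mathsf I$. Then
$$Q^{n+1}=\mathsf IP^n\mathsf J.\tag{1}$$
The chain $Y_n=(q_n,v_n)$ with kernel $P$ is
$$v_{n+1}=\eta v_n+\lambda hF(q_n)+\sigma\xi_{n+1},\qquad q_{n+1}=q_n+hv_{n+1},\tag{2}$$
where $\eta=e^{-\gamma h}$, $\lambda=(1+\eta)/2$ and $\sigma^2=(1-\eta^2)/\beta$. Up to the value of $\eta$, this is also the Brünger–Brooks–Karplus recursion [3].

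Let $\Psi$ be the linear map obtained from (2) by dropping the noise and replacing $F(q)$ by $-\omega^2q$. We call $n\mapsto\Psi^ny$ the *free motion* from $y$.

**Harris' theorem** [7]. Let $K$ be a Markov kernel and $V\ge0$. Suppose that $KV\le\vartheta V+C_0$ with $\vartheta<1$. Suppose also that, for some $R>2C_0/(1-\vartheta)$ and $\alpha>0$, we have $\|\delta_xK-\delta_yK\|\le2-\alpha$ whenever $V(x),V(y)\le R$. Then $K$ has a unique invariant probability $\pi$. It satisfies $\pi(V)\le C_0/(1-\vartheta)$ and
$$|K^nf(x)-\pi(f)|\le C\rho^n(1+V(x))\qquad\text{for }|f|\le1+V.$$
The constants $C$ and $\rho<1$ depend only on $\vartheta,C_0,R,\alpha$.

**Growth bounds.** The assumptions give
$$|F+\omega^2q|\le Cr^{-a-1},\qquad |\nabla^2U|\le Cr^{-a-2},\qquad|\nabla^kU|\le C_kU^{1+k/a}.\tag{3}$$
Hence $|\nabla H|\le CH^{1+1/a}$, and so
$$|x'-x|\le cH(x)^{-1-1/a}\quad\Longrightarrow\quad x'\in\mathsf X\ \text{ and }\ H(x')\le H(x)+1.\tag{4}$$

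**Repulsion.** For a set $S$ of particles in $\mathbb R^d$, put
$$M_S(q)=\sum_{i<j\in S}|q_i-q_j|,\qquad W_S(q)=\sum_{i<j\in S}|\phi'(|q_i-q_j|)|.$$
The function $M_S$ is convex and has bounded gradient. The next inequality is the particle form of the interaction Morawetz inequality (compare [14, Chapter 1]).

**Lemma 3.** *If there is no $\phi$-force between $S$ and its complement, then*
$$\nabla M_S\cdot F\ge2W_S-C(1+M_S).$$

*Proof.* Let $e_{ij}=(q_i-q_j)/|q_i-q_j|$. The pair $i<j$ in $S$ contributes
$$|\phi'(|q_i-q_j|)|\Big(2+\sum_{k\in S\setminus\{i,j\}}e_{ij}\cdot(e_{ik}-e_{jk})\Big).$$
Each term in the sum is nonnegative, because the map $z\mapsto z/|z|$ is monotone. The remaining forces contribute $-\omega^2M_S-\nabla M_S\cdot\nabla G$. ∎

Join particles at distance at most $1/(4N)$, and apply Lemma 3 to each connected component. A component has diameter at most $1/4$, so in the periodic case it lifts to $\mathbb R^d$. We obtain
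$$r^{-a-1}\le C(1+|F|).\tag{5}$$
By (3), also $\omega^2|q|\le C(1+|F|)$. Since $(a+2)/(a+1)<2$, it follows that
$$|\nabla U|\to\infty\quad\text{and}\quad|\nabla^2U|/|\nabla U|^2\to0\qquad\text{as }U\to\infty.\tag{6}$$

## 3. A crude global bound, and Theorem 1

**Lemma 4.** *Let $0<s<d/(a+1)$ and $h\omega<2$. There is a function $\Lambda$, comparable for fixed $h$ to $(|v|+\omega|q|)^s+r(q)^{-(a+1)s}$, such that $P\Lambda\le\vartheta_h\Lambda+C_h$ with $\vartheta_h<1$. For small $h$ and a fixed exponent $k_0$,*
$$\Lambda\ge c(|v|+\omega|q|)^s,\qquad P\Lambda\le(1-ch)\Lambda+h^{-k_0}.\tag{7}$$

*Proof.* In the confined case, $\Psi$ acts on each coordinate by a $2\times2$ matrix with determinant $\eta$ and trace $1+\eta-\lambda h^2\omega^2$. Its spectral radius is less than $1$ when $h\omega<2$. Hence $|\Psi y|_*\le(1-\epsilon)|y|_*$ for some norm and some $\epsilon\in(0,1)$.

For small $h$ we have $\Psi=\mathrm{Id}+h\Psi_0+O(h^2)$, where the eigenvalues of $\Psi_0$ have negative real parts. We may then use a fixed norm and $\epsilon=ch$. In the periodic case, take $|y|_*=|v|$ and $\epsilon=1-\eta$.

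By (2) and (3),
$$|Y_1|_*\le(1-\epsilon)|y|_*+C\big(r(q)^{-a-1}+|\xi_1|\big).$$
For $u,w\ge0$ we have $(u+w)^s\le(1-\epsilon)^{-s/2}u^s+C\epsilon^{-s}w^s$. As $r\le1$, this gives
$$\mathbb E_y|Y_1|_*^s\le(1-\epsilon)^{s/2}|y|_*^s+C_1\epsilon^{-s}r(q)^{-(a+1)s}.$$
Given $y$, the next position is Gaussian with covariance $h^2\sigma^2\mathrm{Id}$ (wrapped, on the torus). Each pair difference therefore has density at most $C(1+(h\sigma)^{-d})$. So
$$\sup_yP(r^{-t})(y)\le C_t\big(1+(h\sigma)^{-d}\big)\qquad(0<t<d).\tag{8}$$
The function $\Lambda=|y|_*^s+2C_1\epsilon^{-s}r^{-(a+1)s}$ now has all the required properties. ∎

*Proof of Theorem 1.* The sublevel sets of $\Lambda$ are compact in $\mathsf X$. Let $g_\sigma$ be the density of $\sigma\xi$. The density of $P^2((q,v),\cdot)$ at $(q'',v'')$ is at least
$$h^{-D}g_\sigma\big(v'-\eta v-\lambda hF(q)\big)\,g_\sigma\big(v''-\eta v'-\lambda hF(q')\big),$$
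where $q'=q''-hv''$ and $v'=(q'-q)/h$. On the torus, use a bounded lift of $q'-q$.

Fix a small ball of points $(q'',v'')$ on which $q'$ stays away from collisions. On this ball the density is bounded below, uniformly for $(q,v)$ in any compact set. Harris' theorem therefore applies to $P^2$.

Thus $P$ is geometrically ergodic, with a unique invariant law $\varpi_h$, and $\varpi_h(\Lambda)<\infty$. Since $\mathsf I\Lambda(x)<\infty$, identity (1) gives geometric convergence of $\delta_xQ^n$ to the invariant law $\pi_h=\varpi_h\mathsf J$. This also proves uniqueness.

The moments are finite in the stated ranges by $\varpi_h(\Lambda)<\infty$, (3) and (8). For the converse, condition on the preceding state of the stationary chain (2). Then $v$ is Gaussian and $q$ has a positive continuous density. So $r^{-s}$ has infinite mean for $s\ge d$. By (5), $|v+hF(q)/2|^s$ has infinite mean for $s\ge d/(a+1)$. The final $\mathsf O_{h/2}$ step preserves this. ∎

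## 4. Following a prescribed path

Let $0<\delta\le1$. A *$(\delta,\Theta)$-path* is a deterministic sequence $\bar y_k=(\bar q_k,\bar v_k)$, $0\le k\le n$, such that
$$\bar q_{k+1}=\bar q_k+h\bar v_{k+1},\qquad r(\bar q_k)\ge\delta,\qquad|\bar v_{k+1}-\eta\bar v_k-\lambda hF(\bar q_k)|\le h\Theta.$$
No bound is imposed on its speed.

**Lemma 5.** *Let $T\ge1$ and $nh\le T$. There is a measure $\zeta$ on $\{(e^q,e^v):|e^q|,|e^v|\le\delta/4\}$, of mass at least $\exp(-CT^3\delta^{-2})$, such that for every $(\delta,\Theta)$-path and every Borel set $\Gamma$,*
$$P^n(\bar y_0,\Gamma)\ge\zeta(\{e:\bar y_n+e\in\Gamma\})^2\,\exp\big(-CT(\Theta+\delta^{-a-1})^2\big).$$
*The measure $\zeta$ does not depend on the path.*

*Proof.* Write $Y_k=\bar y_k+(e_k^q,e_k^v)$. Then
$$e^q_{k+1}=e_k^q+he^v_{k+1},\qquad e^v_{k+1}=e^v_k+\sigma(\xi_{k+1}+\theta_k),$$
where $\theta_k$ is determined by the chain up to time $k$. As long as $\max_{j\le k}|e_j^v|\le\delta/(4T)$, we have $|e^q_k|\le\delta/4$. By (3), we then have
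$$|\theta_k|\le C\sqrt h\,(\Theta+\delta^{-a-1}).$$
Replace $\theta_k$ by $0$ once the bound on $e^v$ fails, and put
$$Z=\exp\Big(-\sum_{k<n}\theta_k\cdot\xi_{k+1}-\tfrac12\sum_{k<n}|\theta_k|^2\Big).$$
Then $\mathbb EZ^2\le\exp(CT(\Theta+\delta^{-a-1})^2)$.

Under $Z\,d\mathbb P$, the vectors $\xi_{k+1}+\theta_k$ are independent standard Gaussians. Let $\zeta$ be the law of $e_n$ under this measure, restricted to the event $\max_{k\le n}|e^v_k|\le\delta/(4T)$. It is determined by a Gaussian random walk, so it does not depend on the path.

The mass of $\zeta$ is at least the probability that Brownian motion stays in the ball of radius $\delta/(4T)$ until time $n\sigma^2\le CT$. That probability is at least $\exp(-CT^3\delta^{-2})$. Finally, Cauchy–Schwarz gives
$$\zeta(\{e:\bar y_n+e\in\Gamma\})^2\le\mathbb EZ^2\cdot P^n(\bar y_0,\Gamma).\qquad∎$$

Fix a point $y_*=(q_*,0)\in\mathsf X$.

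**Corollary 6.** *For every compact $\mathcal D\subset\mathsf X$ there is $\alpha>0$ such that $\|\delta_yP^m-\delta_{y'}P^m\|\le2-\alpha$ for all $y,y'\in\mathcal D$ and all small $h$.*

*Proof.* Since $d\ge2$, the collision-free configurations form a connected open set. So each $(q,v)\in\mathcal D$ is the initial position and velocity of a collision-free $C^2$ curve that equals $q_*$ for $t\ge1/2$. By compactness, the $C^2$ norms and the distances from collisions can be bounded uniformly.

Sampling these curves gives $(\delta,\Theta)$-paths of $m$ steps ending at $y_*$, with $\delta,\Theta$ independent of $h$. They share the same measure $\zeta$. For any $\Gamma$, either $\Gamma$ or its complement carries half the mass of $\zeta$ translated by $y_*$. By Lemma 5, both chains give that set probability at least a fixed positive constant. ∎

## 5. Mixing below an energy threshold

We use a version of the Herzog–Mattingly Lyapunov function [8]. For $0<b\le\beta/4$, put
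$$g=\Big(\frac{\gamma D}\beta+3\Big)\frac{\nabla U}{R^2+|\nabla U|^2},\qquad\Phi=H+p\cdot g(q),\qquad V=e^{b\Phi}.$$
By (6), $g$ and $\nabla g$ tend to zero uniformly as $R\to\infty$. So, for a fixed large $R$,
$$\begin{aligned}\frac{LV}{bV}&=-\gamma|p|^2+\frac{\gamma D}\beta+p\cdot(\nabla g)p-g\cdot\nabla U-\gamma p\cdot g+\frac{b\gamma}\beta|p+g|^2\\&\le-\frac\gamma2|p|^2+\frac{\gamma D}\beta+1-g\cdot\nabla U.\end{aligned}$$
By (6), this is at most $-1$ outside a compact set. Therefore
$$LV\le-bV+C,\qquad ce^{bH/2}\le V\le Ce^{2bH}.\tag{9}$$

**Proposition 7.** *There are $\kappa_0\in(0,1)$ and probabilities $\hat\varpi_h$ with the following property. Put*
$$E=h^{-\kappa_0},\qquad \hat\pi_h=\hat\varpi_h\mathsf J,\qquad\varepsilon_n=e^{-cnh}+(n+1)e^{-cE}.$$
*Then for all $x\in\mathsf X$ and $n\ge0$,*
$$\|\delta_xP^n-\hat\varpi_h\|+\|\delta_xQ^n-\hat\pi_h\|\le Ce^{\beta H(x)/2}\varepsilon_n.\tag{10}$$

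*Proof.* As in [1] and [10], we use a chain restricted to moderate energies. Here it is only a device in the proof. Take $b=\beta/4$.

Let $H(y)\le E$ and $|\xi_1|^2\le E$. Then
$$Y_1-y=\big(hv,\;h(F(q)-\gamma v)+\sigma\xi_1\big)+O(h^{3/2}E^C)=O(h^{1/2}E^C).$$
The exponents of $E$, here and below, depend only on $a$. For small $\kappa_0$, (4) gives $H\le E+1$ on the segment from $y$ to $Y_1$. On that segment, the first three derivatives of $\Phi$ are $O(E^C)$, and $V\le2V(y)$.

We have $\sigma^2=2\gamma h/\beta+O(h^2)$. Truncating $\xi_1$ changes its moments of order at most two by $O(e^{-cE})$. After decreasing $\kappa_0$ if necessary, Taylor's formula and (9) give
$$\begin{aligned}\mathbb E_y[V(Y_1);|\xi_1|^2\le E]&=V(y)+hLV(y)+O(h^{3/2}E^C)V(y)\\&\le(1-bh/2)V(y)+Ch.\end{aligned}\tag{11}$$

Define a kernel $\hat P$ on $\{H\le E\}$ as follows. Make the step (2), but reset to $y_*$ if $|\xi_1|^2>E$ or $H(Y_1)>E$. By (9), (11) and Markov's inequality, the probability of a reset is at most $CV(y)e^{-cE}$. Hence
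$$\hat PV\le(1-bh/3)V+Ch,\qquad\sup_n\hat P^nV\le CV.$$
Coupling the two chains until the first reset gives
$$\|\delta_yP^n-\delta_y\hat P^n\|\le CnV(y)e^{-cE}.\tag{12}$$

By (12) and Corollary 6, $\hat P^m$ satisfies the hypotheses of Harris' theorem with constants independent of $h$. So $\hat P$ has an invariant law $\hat\varpi_h$ with
$$\|\delta_y\hat P^n-\hat\varpi_h\|\le CV(y)e^{-cnh}.$$
Together with (9) and (12), this proves the bound for $P$ when $H(x)\le E$.

For such $x$, the kernel $\mathsf I$ raises $H$ by at most $1$, except with probability $Ce^{-cE}$. This follows from (4) as above. The bound for $Q$ now follows from (1). When $H(x)>E$, (10) is trivial provided $c\le\beta/2$. ∎

## 6. The expansion

By (9), the diffusion does not explode. The proofs of Lemma 5 and Corollary 6 apply to it, with Brownian motion in place of the random walk and with Girsanov's theorem. Harris' theorem then gives, for each $b\le\beta/4$,
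$$|\mathsf T_tf-\mu(f)|\le Ce^{-ct}V\qquad\text{if }|f|\le V.\tag{13}$$
This is the result of [8], valid in both geometries.

We also use the standard reversibility up to momentum reversal. If $\mathsf Rf(q,p)=f(q,-p)$, then $(f\mu)\mathsf T_t=(\mathsf R\mathsf T_t\mathsf Rf)\mu$. Put $L^\dagger=\mathsf RL\mathsf R$.

The next lemma is a variant of [10, Theorem 1]. We give a short proof by scaling.

**Lemma 8.** *Let $f\in\mathscr S_0$. For every $\alpha$ and $b>0$ there are $C,c>0$ such that $|\partial^\alpha\mathsf T_tf|\le Ce^{-ct}e^{bH}$ for all $t\ge0$. Consequently, $L^\dagger$ maps $\mathscr S_0$ onto $\mathscr S_0$.*

*Proof.* We use the quantitative interior form of Hörmander's theorem [9]. For each $k$ there is $l$ with the following property. If $\mathbf b$ is smooth, every bounded distributional solution of
$$\partial_su=w\cdot\nabla_zu+\tfrac\gamma\beta\Delta_wu+\mathbf b\cdot\nabla_wu+\psi\qquad(|s|,|z|,|w|<1)\tag{14}$$
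has derivatives of order at most $k$ at the origin bounded by $C(\|u\|_\infty+\|\psi\|_{C^l})$. The constant depends on $\mathbf b$ only through $\|\mathbf b\|_{C^l}$.

Put $u(t,\cdot)=\mathsf T_tf$ for $t\ge0$, and $u(t,\cdot)=\sum_{j\le l+1}t^jL^jf/j!$ for $-1\le t<0$. Then, in distributions,
$$(\partial_t-L)u=-\mathbf 1_{t<0}\,\frac{t^{l+1}}{(l+1)!}L^{l+2}f,$$
and the right side is $C^l$.

Given $t_0\ge0$ and $x_0=(q_0,p_0)$, set $\epsilon=cH(x_0)^{-1-1/a}$ and change variables:
$$t=t_0+\epsilon^2s,\qquad q=q_0-\epsilon^2sp_0+\epsilon^3z,\qquad p=p_0+\epsilon w.$$
The equation becomes (14), with $\mathbf b=\epsilon(F-\gamma p)$. By (3) and (4), on the unit box $H\le H(x_0)+1$, and every derivative of $\mathbf b$ is bounded independently of $x_0$.

By (13), $\|u\|_\infty\le Ce^{-ct_0}e^{bH(x_0)/2}$ on the box. The same bound holds for $\|\psi\|_{C^l}$, because $L^{l+2}f\in\mathscr S$ and $\psi=0$ when $t_0\ge1$. Undoing the scaling costs only a power of $H(x_0)$. This proves the estimate.

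Finally, $-\int_0^\infty\mathsf R\mathsf T_t\mathsf Rf\,dt$ belongs to $\mathscr S_0$, and $L^\dagger$ maps it to $f$. ∎

**Proposition 9.** *There are $f_{2j}\in\mathscr S_0$, with $f_2\neq0$, such that for every $k\ge0$,*
$$\|\mu_h^{(k)}Q-\mu_h^{(k)}\|\le C_kh^{2k+3},\qquad\|\hat\pi_h-\mu_h^{(k)}\|\le C_kh^{2k+2}.\tag{15}$$

*Proof.* The kernels $\mathsf A_t,\mathsf B_t,\mathsf O_t$ act on densities as strongly continuous contraction semigroups on $L^1(dq\,dp)$. For $f\in\mathscr S$, the density $fe^{-\beta H}$ and its derivatives decay rapidly at infinity and vanish to infinite order at collisions. So it lies in the domains of all three generators. Written in terms of $f$, these are
$$\begin{aligned}\mathcal Af&=-p\cdot\nabla_qf+\beta(p\cdot\nabla U)f,\\ \mathcal Bf&=\nabla U\cdot\nabla_pf-\beta(p\cdot\nabla U)f,\\ \mathcal Of&=-\gamma p\cdot\nabla_pf+\tfrac\gamma\beta\Delta_pf.\end{aligned}$$
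Each maps $\mathscr S$ into $\mathscr S_0$, and their sum is $L^\dagger$.

As in [11], consider the formal series
$$\mathcal Q(h)=e^{h\mathcal O/2}e^{h\mathcal B/2}e^{h\mathcal A}e^{h\mathcal B/2}e^{h\mathcal O/2}=\sum_jh^j\mathcal Q_j.$$
Taylor's formula, applied successively to the five contraction semigroups, gives
$$\Big\|(f\mu)Q-\sum_{j\le l}h^j(\mathcal Q_jf)\mu\Big\|\le C_lh^{l+1}\max_{\mathcal W}\|\mathcal Wf\|_{L^1(\mu)}.\tag{16}$$
Here $\mathcal W$ ranges over the words of length $l+1$ in $\mathcal A,\mathcal B,\mathcal O$.

Since $\mathcal Q(-h)\mathcal Q(h)=\mathrm{Id}$, the formal logarithm is odd:
$$\log\mathcal Q(h)=h(L^\dagger+h^2L_2+h^4L_4+\cdots).$$
Each $L_{2i}$ is a linear combination of nonempty words, so it maps $\mathscr S$ into $\mathscr S_0$. Put $f_0=1$, and use Lemma 8 to solve successively
$$L^\dagger f_{2j}=-\sum_{i=1}^jL_{2i}f_{2j-2i},\qquad f_{2j}\in\mathscr S_0.$$
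The series $\sum_jh^{2j}f_{2j}$ is then formally fixed by $\mathcal Q(h)$. So (16) gives the first bound in (15).

Now take $n=\lceil h^{-2}\rceil$. The signed measure $\mu_h^{(k)}$ has total mass $1$, and $e^{\beta H/2}$ is integrable against $|\mu_h^{(k)}|$ uniformly in $h$. Telescoping and (10) give
$$\|\mu_h^{(k)}-\hat\pi_h\|\le n\|\mu_h^{(k)}Q-\mu_h^{(k)}\|+\|\mu_h^{(k)}Q^n-\hat\pi_h\|\le C_kh^{2k+1}.$$
Apply this with $k+1$ in place of $k$, and use $\|\mu_h^{(k+1)}-\mu_h^{(k)}\|\le C_kh^{2k+2}$. This proves the second bound.

It remains to show $f_2\ne0$. One Verlet step $\mathsf B_{h/2}\mathsf A_h\mathsf B_{h/2}$ preserves volume. It changes $H$ by $h^3e_3+O(h^4)$ locally uniformly, where
$$e_3=-\tfrac1{12}\nabla^3U[p,p,p]+\tfrac14p\cdot\nabla^2U\,\nabla U.$$
Hence $L_21=\mathcal Q_31=\beta e_3$. This is nonzero because $U$ is not quadratic. Since $L^\dagger f_2=-L_21$, we get $f_2\ne0$. ∎

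## 7. Return from high energy

In this section the system is confined. We must show that the true invariant law is close to $\hat\pi_h$. This would fail if the chain remained at high energy for too long after a numerical explosion.

**Proposition 10.** $\|\pi_h-\hat\pi_h\|\le\|\varpi_h-\hat\varpi_h\|=O(h^\infty)$.

Fix $s$, $\Lambda$ and $k_0$ as in Lemma 4. Put
$$\mathcal K=\{\Lambda\le h^{-k_0-2}\},\qquad k_1=\frac{k_0+5}s,\qquad \epsilon=\frac{\kappa_0}{3(6a+7)},\qquad\delta=h^\epsilon.$$
Let $\mathcal G$ be the set of states $y$ with $|y|\le h^{-k_1}$ whose free motion $(\tilde q_n,\tilde v_n)=\Psi^ny$ satisfies
$$r(\tilde q_n)\ge\delta\qquad\text{for all }n\text{ with }nh\le\delta.$$
A state in $\mathcal G$ may have very high energy, but no collision is imminent. We first show that the chain reaches $\mathcal G$. Then we show that the noise can steer it around all later collisions.

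**Lemma 11.** *From every $y\in\mathcal K$, the chain (2) visits $\mathcal G$ within $m$ steps with probability at least $1/2$.*

*Proof.* **Step 1: a good event.** By (7), $\mathbb E_y\Lambda(Y_n)\le2h^{-k_0-2}$ for all $n$. By Markov's inequality and a union bound, $\max_{n\le m}|Y_n|\le h^{-k_1}$ with probability at least $3/4$.

Consider the finitely many martingales
$$\sigma\sum_{k<n}\xi_{k+1},\qquad\sigma\sum_{k<n}\nabla M_S(q_k)\cdot\xi_{k+1}\quad(S\subset\{1,\dots,N\}).$$
Their variances are bounded for $n\le m$. By Doob's inequality, with probability at least $3/4$ they all stay below a fixed constant in norm up to time $m$. We work on the intersection of these two events. The rest of the proof is deterministic.

**Step 2: an interval on which contacts recur.** Let $\theta=\epsilon/(4N^2)$, and let $K$ be a power of $3$ in $[h^{-\theta},3h^{-\theta})$. For an interval $I$ of indices, define its *contact graph* by joining two particles if their distance is at most $1$ at some index in $I$.

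Start with an interval in $\{1,\dots,m\}$ whose length is the largest multiple of $K^{N^2+1}$ not exceeding $m$. Split it into $K$ equal blocks. If some block has a strictly smaller contact graph, replace the interval by that block and repeat. There can be at most $N^2$ replacements.

We end with an interval $I_0$ whose $K$ blocks all have the same contact graph as $I_0$. Its duration $\ell=h|I_0|$ satisfies
$$c\delta^{1/4}\le\ell\le2.\tag{17}$$

Let $S$ be a connected component of this graph. During $I_0$, there is no $\phi$-force between $S$ and its complement. Put $j_*=\lceil k_1/\theta\rceil$, and for $0\le j\le j_*$ let $I_{j+1}$ be the middle third of $I_j$. Since $j_*$ does not depend on $h$, each $I_j$ is a union of blocks and has duration comparable to $\ell$. Put
$$R_j=1+\max_{n\in I_j}M_S(q_n).$$

**Step 3: the size of a cluster controls its impulses and speeds.** We claim that
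$$h\sum_{n\in I_{j+1}}W_S(q_n)\le\frac{CR_j}\ell,\qquad\max_{n\in I_{j+1}}\ \max_{i,i'\in S}|v_{n,i}-v_{n,i'}|\le\frac{CR_j}\ell.\tag{18}$$

Write $M_n=M_S(q_n)$ and $\Delta_n=(M_n-M_{n-1})/h$. Convexity gives
$$\Delta_{n+1}\ge\nabla M_S(q_n)\cdot v_{n+1},\qquad\Delta_n\le\nabla M_S(q_n)\cdot v_n.$$
These inequalities hold however large the step is. By (2), Lemma 3 and $2\lambda\ge1$, for $n\in I_j$ we get
$$\Delta_{n+1}-\eta\Delta_n\ge hW_S(q_n)-ChR_j+\sigma\nabla M_S(q_n)\cdot\xi_{n+1}.\tag{19}$$

By averaging, there are indices $n_--1,n_-$ in the first third of $I_j$ with $\Delta_{n_-}\ge-CR_j/\ell$. Likewise, there are indices $n_+,n_++1$ in the last third with $\Delta_{n_++1}\le CR_j/\ell$. Sum (19) from $n_-$ to $n_+$. The left side is
$$\Delta_{n_++1}-\Delta_{n_-}+\frac{1-\eta}h\,(M_{n_+}-M_{n_--1})\le\frac{CR_j}\ell.$$
The noise term is bounded by Step 1. Since $W_S\ge0$, the first part of (18) follows.

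For the second part, fix $i,i'\in S$. Put $z_n=q_{n,i}-q_{n,i'}$ and $w_n=(z_n-z_{n-1})/h$. Then
$$w_{n+1}-w_n=-\frac{1-\eta}h(z_n-z_{n-1})+\lambda h(F_i-F_{i'})(q_n)+\sigma(\xi_{n+1,i}-\xi_{n+1,i'}).$$
Sum this over any subinterval of $I_{j+1}$. The first term telescopes to $O(R_j)$. The second sums to $O(R_j/\ell)$, because $|F_i-F_{i'}|\le C(W_S+R_j)$. The third sums to $O(1)$.

So the oscillation of $w_n$ on $I_{j+1}$ is $O(R_j/\ell)$. Its average is also $O(R_j/\ell)$, by telescoping. This proves (18).

**Step 4: recurring contacts force clusters to be small.** Let $n\in I_{j+1}$. Each edge in $S$ has length at most $1$ at some index of the block containing $n$. That block has duration $\ell/K$. By (18), the edge has length at most $1+CR_j/K$ at time $n$. Since $S$ is connected,
$$R_{j+1}\le C+CR_j/K.$$
As $R_0\le Ch^{-k_1}$ and $K^{j_*}\ge h^{-k_1}$, we conclude that $R_{j_*}\le C$.

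This holds for every component. So on $J=I_{j_*+1}$, by (18):

* the total singular impulse $h\sum_{n\in J}\sum_SW_S(q_n)$, summed over the components $S$, is at most $C/\ell$;
* particles in the same component have relative speed at most $C/\ell$;
* particles in different components are at distance greater than $1$.

**Step 5: a state in $\mathcal G$.** By averaging, some $n_0$ in the first half of $J$ has $\sum_SW_S(q_{n_0})\le C\ell^{-2}$. Hence $r(q_{n_0})\ge c\ell^2$. For $kh\le\delta$, (17) gives $n_0+k\in J$, and so
$$r(q_{n_0+k})\ge c\ell^2-C\delta/\ell.$$

Let $(\tilde q_k,\tilde v_k)=\Psi^kY_{n_0}$, and put $u=\max_{kh\le\delta}|v_{n_0+k}-\tilde v_k|$. Subtract the two recursions and sum. The impulse bound and Step 1 give $u\le C/\ell+C\delta u$. So $u\le C/\ell$, and the positions differ by at most $C\delta/\ell$. By (17), for $kh\le\delta$,
$$r(\tilde q_k)\ge c\ell^2-C\delta/\ell\ge c\delta^{1/2}-C\delta^{3/4}\ge\delta.$$
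Thus $Y_{n_0}\in\mathcal G$. ∎

**Lemma 12.** *There is $n_1=O(h^{-1}\log(1/h))$ such that, for every $y\in\mathcal G$,*
$$\mathbb P_y\big(H(Y_{n_1})\le h^{-\kappa_0/3}\big)\ge\exp(-h^{-\kappa_0/3}).$$

*Proof.* The map $\Psi$ contracts a fixed norm by the factor $1-ch$. So we can choose $n_1$, with $1\le T=n_1h\le C\log(1/h)$, such that $|\Psi^{n_1}y|\le1$ on $\mathcal G$. Write $(\tilde q_n,\tilde v_n)=\Psi^ny$. We will translate the particles slightly so that this free motion avoids collisions.

Let $(z_n,w_n)$ be the relative position and velocity of one pair in the free motion. They obey the same linear recursion as a single particle. Divide $[0,T]$ into $O(T)$ windows of a small fixed duration. In one window, let $n'$ and $n''$ be the first and last indices with $|z_n|\le1$, if there are any. For $n'\le n\le n''$,
$$|w_n-w_{n'}|\le\tfrac14(1+|w_{n'}|).$$

If $|w_{n'}|\le1$, the polygonal line $z_{n'},\dots,z_{n''}$ has bounded length. Otherwise $|w_n|\le3w_n\cdot e$, where $e=w_{n'}/|w_{n'}|$. The length is then at most $3(z_{n''}-z_{n'})\cdot e\le6$. Hence the $\delta^3$-neighbourhood of $\{z_n:n\le n_1,\ |z_n|\le1\}$ has volume at most $CT\delta^{3(d-1)}$, whatever the speed.

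Choose $u_1,\dots,u_N$ independently and uniformly in the ball of radius $\delta/4$ in $\mathbb R^d$. Each difference $u_i-u_j$ has density at most $C\delta^{-d}$. So the probability that $r(\tilde q_n+u)<\delta^3$ for some $n\le n_1$ is at most $CT\delta^{2d-3}$. This tends to zero because $d\ge2$. Fix a value of $u$ for which it does not happen.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\chi_n=\chi(nh/\delta)$ and
$$\bar q_n=\tilde q_n+\chi_nu,\qquad\bar v_n=\tilde v_n+h^{-1}(\chi_n-\chi_{n-1})u.$$
This path starts at $y$. For $nh\le\delta$ we have $r(\bar q_n)\ge\delta/2$, since $y\in\mathcal G$. Afterwards $r(\bar q_n)\ge\delta^3$, by the choice of $u$.

The translation contributes $O(h/\delta)$ to the defect in the velocity recursion. By (3), the forces omitted from $\Psi$ contribute $O(h\delta^{-3a-3})$. So this is a $(\delta^3,C\delta^{-3a-3})$-path, and $|\bar y_{n_1}|\le C$.

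By Lemma 5, the chain ends within $\delta^3/4$ of the path, in both position and velocity, with probability at least
$$\exp\big(-CT^3\delta^{-6}-CT\delta^{-6a-6}\big)\ge\exp(-\delta^{-6a-7}).$$
On this event, $H(Y_{n_1})\le C\delta^{-3a}\le\delta^{-6a-7}$. Finally, $\delta^{-6a-7}=h^{-\kappa_0/3}$. ∎

*Proof of Proposition 10.* Let $\tau$ be the hitting time of $\{H\le h^{-\kappa_0/3}\}$. By Lemmas 11 and 12 and the strong Markov property,
$$\mathbb P_y(\tau\le m+n_1)\ge\tfrac12\exp(-h^{-\kappa_0/3})\qquad(y\in\mathcal K).$$
By (7), $P\Lambda\le\Lambda-1$ outside $\mathcal K$. So the mean hitting time of $\mathcal K$ from $y$ is at most $\Lambda(y)$.

Starting in $\mathcal K$, call a *trial* a run of $m+n_1$ steps followed by the wait until the chain is again in $\mathcal K$. A trial has mean length at most $m+n_1+2h^{-k_0-2}$. Given the past, it succeeds with probability at least $\frac12\exp(-h^{-\kappa_0/3})$. Summing over trials gives
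$$\mathbb E_y\tau\le\Lambda(y)+h^{-C}\exp(h^{-\kappa_0/3})\qquad(y\in\mathsf X).$$

By (7), $\varpi_h(\Lambda)\le Ch^{-k_0-1}$. Take $n=\lceil\exp(h^{-\kappa_0/2})\rceil$. Markov's inequality gives $\mathbb P_{\varpi_h}(\tau>n)=O(h^\infty)$. Now use $\varpi_h=\varpi_hP^{2n}$, the strong Markov property at $\tau$, and (10):
$$\|\varpi_h-\hat\varpi_h\|\le2\,\mathbb P_{\varpi_h}(\tau>n)+Ce^{\beta h^{-\kappa_0/3}/2}\Big(e^{-cnh}+(2n+1)e^{-ch^{-\kappa_0}}\Big)=O(h^\infty).$$
Applying the kernel $\mathsf J$ does not increase the distance. ∎

## 8. Proof of Theorem 2

Take $\kappa=\kappa_0/2$.

**(a)** This follows from Propositions 9 and 10.

**(b)** For $n<\exp(h^{-\kappa})$ we have $(n+1)e^{-cE}=O(h^\infty)$. So (10) and (15) give the claim in this range, in both geometries. In the confined case, $\|\delta_xQ^n-\pi_h\|$ is nonincreasing in $n$. The bound at $n=\lceil h^{-2}\rceil$, together with (a), therefore gives the claim for all larger $n$.

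**(c)** First take $\nu=\mu$. For $n\le h^{-2}$, (15) gives
$$\|\mu Q^n-\mu\|\le2\|\mu-\mu_h^{(1)}\|+Cnh^5\le Ch^2.$$
For $h^{-2}<n<n_h$, the same bound follows by integrating (b), with $k=0$, against $\mu$.

For general $\nu=f\mu$, put $g_t=\mathsf R\mathsf T_t\mathsf R(f-1)$, so that $\nu\mathsf T_t=(1+g_t)\mu$. The series $\mathcal Q(h)$ agrees with $e^{hL^\dagger}$ through order $h^2$. By (16), Taylor's formula for the exact semigroup, and Lemma 8,
$$\|(g_t\mu)Q-g_{t+h}\mu\|\le Ch^3e^{-ct}.$$
Since $Q$ contracts total variation, telescoping gives
$$\|(g_0\mu)Q^n-g_{nh}\mu\|\le Ch^3\sum_{j\ge0}e^{-cjh}\le Ch^2.$$
Adding the bound for $\mu$ completes the proof. ∎
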